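\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Grids in subgraphs of random graphs]
{On grids in dense subgraphs of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clemens, Miralaei, Reding, Schacht, and Taraz bounded the size-Ramsey number
of the square grid by showing that, for $p\ge C(\log n/n)^{1/2}$, every
subgraph of $G(n,p)$ with a fixed proportion of the edges contains a grid of
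side length $\Omega(1/p)$. We give a short, self-contained proof of this
theorem. It uses no regularity lemma, inheritance theorem, or hypergraph
container theorem. The only result it quotes is Chernoff's inequality.
\end{abstract}

\maketitle

\section{Introduction and Results}

The \emph{size-Ramsey number} $\hat r(F)$ of a graph $F$, introduced by
Erd\H os, Faudree, Rousseau, and Schelp~\cite{EFRS}, is the least number of
edges of a graph that contains a monochromatic copy of $F$ however its edges
are coloured with two colours. Beck~\cite{Beck} showed that it is linear for
paths. For $n$-vertex graphs of bounded maximum degree $\Delta$ it can be
superlinear, by a construction of R\"odl and Szemer\'edi~\cite{RSz}, and it is
at most $n^{2-1/\Delta+o(1)}$, by a theorem of Kohayakawa, R\"odl, Schacht,
and Szemer\'edi~\cite{KRSSz}.

This note concerns the \emph{grid} $G_{s,t}$, the Cartesian product of a path
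with $s$ vertices and a path with $t$ vertices. We view it as $t$ rows with
$s$ vertices each. Our aim is a simple proof of the following theorem of
Clemens, Miralaei, Reding, Schacht, and Taraz~\cite{CMRST}.

\begin{thm}\label{thm:main}
For every $\alpha'>0$ there are $c>0$ and $C\ge1$ such that, if
$p\ge C(\log n/n)^{1/2}$, then a.a.s.\ $G\in G(n,p)$ has the following
property. Whenever $H\subseteq G$ has at least $\alpha' e(G)$ edges and
$s\le c/p$, the graph $H$ contains a copy of $G_{s,s}$.
\end{thm}

Our proof gives $C=3$ for every $\alpha'$. Applying the theorem to the larger
colour class of a random graph with $\Theta(n^2\log n)$ vertices and edge
probability $\Theta(1/n)$, one recovers the size-Ramsey bound
of~\cite{CMRST}.

\begin{cor}\label{cor:main}
We have $\hat r(G_{n,n})\le n^{3+o(1)}$.
\end{cor}

The proof in~\cite{CMRST} combines the sparse regularity lemma with the
inheritance theorem of Gerke, Kohayakawa, R\"odl, and Steger~\cite{GKRS}, and
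it counts $4$-cycles in order to carry two kinds of good edges from one row of
the grid to the next. Conlon, Nenadov, and Truji\'c noted that
Corollary~\ref{cor:main} also follows from their work on cubic
graphs~\cite{CNT1}. Later they improved the bound to $O(n^{5/2})$, using a
different host graph and a shorter embedding argument~\cite{CNT2}. Both papers
depend on~\cite{GKRS}. A recent container theorem of Campos, Dahia, Marciano,
and Mota~\cite{CDMM} applies to all bounded-degree graphs of linear order. It
rests on a container lemma of Campos and Cheng~\cite{CC} and on Szemer\'edi's
regularity lemma, and for large grids it requires $p\ge Cn^{-1/2}\log^3n$, so
it does not cover the whole range of Theorem~\ref{thm:main}.

The simplification here comes from asking less of neighbourhoods. We do not
need them to inherit any density. We only need that no two neighbourhoods
contain a \emph{hole}, that is, two large sets with no edge at all between
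them. This has two advantages. First, holes can be counted in one paragraph
(Lemma~\ref{lem:holes}), after which a first moment recursion shows that
deleting at most half of the vertices of a dense pair removes all holes from
neighbourhoods (Lemma~\ref{lem:peel}). Second, the absence of such holes
passes to induced subgraphs. We may therefore simply move to a subgraph of
large minimum degree, in which every edge can be used in a row of the grid
(Lemma~\ref{lem:embed}).

The individual techniques are not new. The row-by-row embedding through
disjoint candidate sets is taken from~\cite{CMRST}. Union bounds over linearly
many disjoint bad pairs appear in \cite[Lemma~3.2]{CMRST} and
\cite[Lemma~3.5]{CNT1}, and the vertices of such pairs are also discarded
in~\cite{CNT1,CNT2}. Finding a single dense pair by a density increment is
standard (see, e.g.,~\cite{PRR}), and this replaces the regularity lemma
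in~\cite{CNT2} as well. Holes are counted by the method of Kleitman and
Winston~\cite{KW} (see also~\cite{Sam}).

\section{Preliminaries}

We write $N_F(v)$ for the neighbourhood of a vertex $v$ in a graph $F$ and
$e(F)$ for the number of edges of $F$. For disjoint nonempty vertex sets $X$
and $Y$, the number of edges between them is $e_F(X,Y)$, and their
\emph{density} is $e_F(X,Y)/(|X||Y|)$. Every bipartite graph comes with a fixed
ordered pair of vertex classes. Logarithms are natural, and \emph{a.a.s.}
means with probability tending to $1$ as $n\to\infty$.

\begin{dfn}
A bipartite graph $F$ with classes $A$ and $B$ is \emph{$(\ell,q)$-dense} if
all sets $X\subseteq A$ and $Y\subseteq B$ with $|X|,|Y|\ge\ell$ have density
at least $q$.
\end{dfn}

Induced subgraphs of an $(\ell,q)$-dense graph are $(\ell,q)$-dense. If $\ell$
is an integer, then by averaging it suffices to check the definition for
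$|X|=|Y|=\ell$.

\begin{lemma}\label{lem:dense}
For every $\alpha>0$ and every integer $L\ge2$ there is $\eta>0$ such that the
following holds for large $n$ and all $p>0$. Let $H$ be an $n$-vertex graph
with $e(H)\ge2\alpha p\binom n2$ in which any two disjoint sets of size at
least $\eta n$ have density at most~$2p$. Then, for some $k\ge\eta n$, the
graph $H$ has a $(k/L,\alpha p)$-dense bipartite subgraph with both classes of
size $k$.
\end{lemma}

\begin{proof}
Put $\lambda=1+1/(2L^2)$, fix a positive integer $T$ with $\alpha\lambda^T>1$,
and let $\eta=1/(3L^T)$. For $0\le j\le T$ set
$k_j=L^{T-j}\lfloor n/(2L^T)\rfloor$, so that $\eta n\le k_j\le n/2$. By
averaging, some two disjoint sets of size $k_0$ have density at least
$2\alpha p$.

Suppose that $j<T$ and that $A$ and $B$ are disjoint sets of size $k_j$ with
density $d\ge2\alpha p$. If the bipartite graph between them is
$(k_j/L,\alpha p)$-dense, we are done. Otherwise some $X\subseteq A$ and
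$Y\subseteq B$ of size $k_{j+1}$ have density less than $d/2$. Split $A$ and
$B$ into $L$ equal parts each, with $X$ and $Y$ among the parts. The $L^2$
pairs of parts have average density $d$, so one of them has density at least
$\lambda d$, and we continue with that pair. We cannot reach $j=T$, since the
density would then be at least $2\alpha p\lambda^T>2p$.
\end{proof}

The next definition describes the only obstruction to our embedding.

\begin{dfn}
Let $F$ be a bipartite graph with classes $A$ and $B$ and let $m$ be a positive
integer. An \emph{$m$-hole} is a pair $(X,Y)$ of $m$-element sets
$X\subseteq A$ and $Y\subseteq B$ with $e_F(X,Y)=0$. A pair
$(a,b)\in A\times B$ is \emph{$m$-blocked} if there is an $m$-hole $(X,Y)$
with $X\subseteq N_F(b)$ and $Y\subseteq N_F(a)$.
\end{dfn}

In this situation $a\notin X$, because $a$ has neighbours in $Y$, and likewise
$b\notin Y$. Hence $(X,Y)$ is also a hole of $F-\{a,b\}$. Note too that a pair
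blocked in an induced subgraph of $F$ is blocked in $F$.

\begin{lemma}\label{lem:holes}
Let $L\ge1$ and $q>0$, and let $F$ be a $(k/L,q)$-dense bipartite graph whose
classes $A$ and $B$ have size at most $k$. If $m\ge2L/q$, then the number of
$m$-holes of $F$ is at most
\[
  \Big(\frac{2\ee^2k^2}{\sqrt L\,m^2}\Big)^m.
\]
\end{lemma}

\begin{proof}
We count the sequences $(x_1,y_1),\dots,(x_m,y_m)$ in $A\times B$ in which no
$x_i$ is adjacent to any $y_j$. Given $x_1,\dots,x_{i-1}$, put
\[
  B_i=B\setminus\bigcup_{j<i}N_F(x_j)
  \qquad\text{and}\qquad
  A_i=\big\{x\in A\colon |N_F(x)\cap B_i|<qk/L\big\}.
\]
If both sets had size at least $k/L$, their density would be less than $q$.
Therefore $|A_i||B_i|\le k^2/L$.

Let $I$ be the set of indices $i$ with $x_i\notin A_i$. For each such index
$|B_{i+1}|\le|B_i|-qk/L$, so $|I|\le L/q\le m/2$. For every other index we have
$(x_i,y_i)\in A_i\times B_i$. Choosing first $I$ and then the pairs in order,
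we find that there are at most $2^mk^{2m}L^{-m/2}$ sequences. Each $m$-hole
accounts for $m!^2\ge(m/\ee)^{2m}$ of them, and the bound follows.
\end{proof}

Finally, we recall Chernoff's inequality \cite[Corollary~2.3]{JLR}.

\begin{thm}\label{thm:chernoff}
If $X$ is binomial with mean $\mu$ and $0<\delta\le1$, then
$\mathbb P(|X-\mu|\ge\delta\mu)\le2\exp(-\delta^2\mu/3)$.
\end{thm}

\section{Properties of random graphs}

We begin with three standard facts.

\begin{lemma}\label{lem:gnp}
Let $\eta>0$ and $p\ge3(\log n/n)^{1/2}$. Then a.a.s.\ in $G\in G(n,p)$
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{it:edges} there are at least $\frac p2\binom n2$ edges,
\item\label{it:upper} any two disjoint sets of size at least $\eta n$ have
density at most $2p$, and
\item\label{it:codeg} any two vertices have at most $2p^2n$ common neighbours.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of common neighbours of two vertices is dominated by a binomial
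variable with mean $p^2n$. By Theorem~\ref{thm:chernoff} and the union bound,
the three statements fail with probability at most
$2\exp\big(-p\binom n2/12\big)$, $2\cdot4^n\exp(-p\eta^2n^2/3)$, and
$n^2\exp(-p^2n/3)$, respectively. All three bounds tend to $0$.
\end{proof}

The following lemma is the heart of the proof. A dense graph from which one
can keep removing blocked pairs can be rebuilt by attaching vertices to holes.
Since holes are rare, no such graph is likely to appear in $G(n,p)$.

\begin{lemma}\label{lem:peel}
For every $\gamma>0$ there is an integer $L\ge2$ such that, for all
$\alpha,\eta>0$ and $p\ge3(\log n/n)^{1/2}$, a.a.s.\ $G\in G(n,p)$ has the
following property.

Let $k\ge\eta n$ and $m=\lceil\gamma pk\rceil$, and let $F\subseteq G$ be a
$(k/L,\alpha p)$-dense bipartite graph with both classes of size $k$. Then $F$
has an induced subgraph with no $m$-blocked pair whose classes have the same
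size, greater than $k/2$.
\end{lemma}

\begin{proof}
Choose $L$ so large that $2\ee^2/(\sqrt L\,\gamma^2)\le\ee^{-4/\gamma}$. Fix
$k\ge\eta n$. For large $n$ we have $p^2n\ge2L/(\alpha\gamma\eta)$ and hence
$m\ge2L/(\alpha p)$. By Lemma~\ref{lem:holes}, the number $h$ of $m$-holes in
any $(k/L,\alpha p)$-dense graph with classes of size at most $k$ satisfies
\begin{equation}\label{eq:rare}
  h\,p^{2m}
  \le\Big(\frac{2\ee^2p^2k^2}{\sqrt L\,m^2}\Big)^m
  \le\ee^{-4m/\gamma}
  \le\ee^{-4pk}.
\end{equation}

Call a $(k/L,\alpha p)$-dense graph $F$ with both classes of size $k$
\emph{bad} if it has no induced subgraph as in the lemma. This is a property
of $F$ alone and does not involve~$G$. From a bad graph we can delete blocked
pairs one at a time for as long as the classes have size greater than $k/2$.
Thus its classes can be labelled $a_1,\dots,a_k$ and $b_1,\dots,b_k$ so that,
for every $i>k/2$, the pair $(a_i,b_i)$ is $m$-blocked in the subgraph $F_i$
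induced by $a_1,b_1,\dots,a_i,b_i$. For $0\le i\le k$ let $\cF_i$ be the set of
all graphs on the labels $a_1,b_1,\dots,a_i,b_i$ that occur as $F_i$ for some
bad graph labelled in this way, and put
\[
  w_i=\sum_{J\in\cF_i}p^{e(J)}.
\]

Each graph in $\cF_i$ arises from some $J\in\cF_{i-1}$ by adding a subset of
the $2i-1$ possible edges at $a_i$ and $b_i$. By the binomial theorem,
\[
  w_i\le(1+p)^{2i-1}w_{i-1}.
\]
If $i>k/2$, then for some $m$-hole $(X,Y)$ of $J$ this subset includes the $2m$
edges joining $b_i$ to $X$ and $a_i$ to $Y$. Since $J$ is
$(k/L,\alpha p)$-dense, summing over its holes and using~\eqref{eq:rare} gives
the stronger bound
\[
  w_i\le\ee^{-4pk}(1+p)^{2i-1}w_{i-1}.
\]
This applies to at least $k/2$ indices, and $w_0\le1$. Consequently,
\[
  w_k\le\ee^{-2pk^2}(1+p)^{k^2}\le\ee^{-pk^2}.
\]
The expected number of copies in $G$ of members of $\cF_k$ is at most
$n^{2k}w_k$. Hence the probability that $G$ contains a bad graph for some
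$k\ge\eta n$ is at most $\sum_{k\ge1}(n^2\ee^{-\eta pn})^k=o(1)$.
\end{proof}

\section{Technical lemma}

The embedding of the grid is deterministic.

\begin{lemma}\label{lem:embed}
Let $s\le m$ be positive integers. Let $F$ be a nonempty bipartite graph with
minimum degree at least $7m$ in which any two vertices have at most $m/s$
common neighbours. If $F$ has no $m$-blocked pair, then $F$ contains a copy of
$G_{s,s}$.
\end{lemma}

\begin{proof}
Among any $s$ vertices, each shares at most $m$ of its neighbours with the
others. We use this in the following form.
\begin{itemize}
\item[$(*)$] If $v_1,\dots,v_s$ are distinct, then any sets
$N_i\subseteq N_F(v_i)$ can be made pairwise disjoint by removing at most $m$
vertices from each.
\end{itemize}

We show by induction on $t\le s$ that $F$ contains a copy of $G_{s,t}$, with
vertex set $S$, such that every vertex of its last row $x_1\dots x_s$ has at
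most $3m$ neighbours in $S$. For $t=1$ any path with $s$ vertices will do, and
one can be found greedily.

Suppose we have such a copy for some $t<s$. Let $Z$ be the set of vertices
with at least $2m$ neighbours in $S$. If $Z$ contained $s$ vertices, then
$(*)$ would give $s$ disjoint subsets of $S$ of size $m$, whereas $|S|=st<sm$.
So $|Z|<s\le m$, and every $x_i$ has at least $7m-3m-m=3m$ neighbours outside
$S\cup Z$. By $(*)$ there are pairwise disjoint sets
\[
  X_i\subseteq N_F(x_i)\setminus(S\cup Z)
  \quad\text{with}\quad |X_i|\ge2m
  \qquad(1\le i\le s).
\]
Let $X_1'=X_1$, and for $i<s$ let $X_{i+1}'$ be the set of vertices of
$X_{i+1}$ with a neighbour in~$X_i'$. There is no edge between
$X_i'\subseteq N_F(x_i)$ and $X_{i+1}\setminus X_{i+1}'\subseteq N_F(x_{i+1})$.
The vertices $x_i$ and $x_{i+1}$ lie in different classes and do not form an
$m$-blocked pair. Hence $|X_i'|\ge m$ implies $|X_{i+1}\setminus X_{i+1}'|<m$,
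and thus $|X_{i+1}'|\ge m$.

It follows that $X_s'$ is nonempty. Going backwards from one of its vertices,
we obtain a path $y_1\dots y_s$ with $y_i\in X_i$, which we take as the next
row. Since $y_i\notin Z$, it has at most $2m+s\le3m$ neighbours in
$S\cup\{y_1,\dots,y_s\}$. This completes the induction.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We fix the constants, pass to a subgraph of $H$ without blocked pairs, and
apply Lemma~\ref{lem:embed}.

\medskip\noindent\textbf{Constants.}
Given $\alpha'>0$, put $\alpha=\alpha'/4$ and $\gamma=\alpha/30$. Take $L$ from
Lemma~\ref{lem:peel} and then $\eta$ from Lemma~\ref{lem:dense}. Set
$c=\gamma\eta/2$ and $C=3$. Let $n$ be large and suppose that $G$ satisfies the
conclusions of Lemmas~\ref{lem:gnp} and~\ref{lem:peel}, which happens a.a.s.

\medskip\noindent\textbf{Finding a subgraph without blocked pairs.}
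Let $H\subseteq G$ have at least $\alpha'e(G)$ edges; we may assume that $H$ is
spanning. By Lemma~\ref{lem:gnp}\,\ref{it:edges} and~\ref{it:upper}, we can
apply Lemma~\ref{lem:dense} to~$H$. It yields a $(k/L,\alpha p)$-dense graph
$F\subseteq H$ with both classes of size $k\ge\eta n$. Put
$m=\lceil\gamma pk\rceil$. By Lemma~\ref{lem:peel}, some induced subgraph $F'$
of $F$ with both classes of size $k'>k/2$ has no $m$-blocked pair.

Since $k'\ge k/L$, the graph $F'$ has at least $\alpha p(k')^2$ edges on its
$2k'$ vertices. Repeatedly deleting vertices of degree less than
$\alpha pk'/2$ therefore leaves a nonempty induced subgraph~$F''$. Its minimum
degree is at least $\alpha pk/4\ge7m$, and it still has no $m$-blocked pair.

\medskip\noindent\textbf{Embedding the grid.}
Let $1\le s\le c/p$. Then
\[
  s\cdot2p^2n\le2cpn=\gamma\eta pn\le m.
\]
In particular $s\le m$, and by Lemma~\ref{lem:gnp}\,\ref{it:codeg} any two
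vertices of $F''$ have at most $m/s$ common neighbours. By
Lemma~\ref{lem:embed}, there is a copy of $G_{s,s}$ in $F''\subseteq H$.
\end{proof}

\begin{rem}
With Hall's theorem in addition, the same argument proves
Theorem~\ref{thm:main} for $p\ge Cn^{-1/2}$, where $C$ now depends on
$\alpha'$. Parts~\ref{it:edges} and~\ref{it:upper} of Lemma~\ref{lem:gnp} hold
in this range, and so does Lemma~\ref{lem:peel} once
$C^2\ge2L/(\alpha\gamma\eta)$. Take $c=\gamma\eta/3$, so that
$s\le c/p\le cpn\le m$. Part~\ref{it:codeg} was needed only for $(*)$, which we
now obtain as follows.

For a set $R$ of $r\le c/p$ vertices, the number of vertices outside $R$ with a
neighbour in $R$ is binomial with mean $(n-r)(1-(1-p)^r)\ge(1-c)rpn$. By
Theorem~\ref{thm:chernoff} and a union bound over the at most $n^r$ sets of
each size $r$, a.a.s.\ every such $R$ has at least $(1-2c)rpn$ neighbours, and
all degrees are at most $(1+c)pn$. Then any sets $N_v\subseteq N_G(v)$ satisfy
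\[
  \Big|\bigcup_{v\in R}N_v\Big|
  \ge(1-2c)rpn-\sum_{v\in R}|N_G(v)\setminus N_v|
  \ge\sum_{v\in R}\big(|N_v|-3cpn\big).
\]
Since $3cpn\le m$, Hall's theorem provides pairwise disjoint subsets of the
sets $N_i$ in $(*)$ of sizes $\max\{|N_i|-m,0\}$, as required.
\end{rem}

\end{document}
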